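\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{COR}{Corollary}
\newtheorem*{RMK}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\large ON TWO-SIDED PRIMITIVITY OF BANACH ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}
{\small\noindent
{\it Abstract}\quad
We prove that, in every separable Banach algebra, the dual representations which
are irreducible on both sides separate points modulo the Jacobson radical. Hence
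every one-sided primitive ideal is an intersection of ideals which are both
left-primitive and right-primitive. We then prove that a separable Banach algebra
is ultraprime if and only if it is isomorphic to a closed, uniformly transitive
algebra of operators, and that such an algebra is primitive on both sides. This
extends Dixmier's theorem on prime $C^*$-algebras. The two left-primitive Banach
algebras which Crabb, Duncan and McGregor studied as candidates for one-sided
primitivity are shown to be right-primitive. An appendix shows that left- and
right-primitivity of $\ell^1(M)$ are equivalent for every countable cancellative
monoid $M$.

\vspace{2ex}\noindent
{\it Keywords:} Banach algebra; primitive; dual representation; irreducible
representation; ultraprime; semigroup algebra

\vspace{2ex}\noindent
2020 {\it Mathematics subject classification:} Primary 46H15; Secondary 46H20, 43A20
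}

\section{Introduction}

The Jacobson radical of a ring can be computed from left modules or from right
modules, but the individual primitive ideals depend on the side. In 1964
Bergman~\cite{Be} found a ring which is primitive on one side only, and in 1979
Irving~\cite{Ir} found examples among complex algebras. For Banach algebras the
relation between the two sides was taken up by Bonsall and Duncan~\cite{BD1}. They
asked whether one-sided primitivity can occur, and they introduced representations
in which the two sides appear together. A {\it dual representation\/} of a complex
Banach algebra $\cA$ consists of a Banach left module $X$, a Banach right module
$Y$, and a bounded non-degenerate bilinear form on $X\times Y$ such that
$$
\langle a\xi,\eta\rangle=\langle\xi,\eta a\rangle
\qquad(a\in\cA,\ \xi\in X,\ \eta\in Y).
$$
The two modules have the same kernel. We call the representation {\it dually
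irreducible\/} if both modules are irreducible (always in the algebraic sense).
Its kernel is then both left-primitive and right-primitive.

Characters and irreducible matrix representations give examples, and so do the
irreducible $*$-representations of a $C^*$-algebra. In general, every irreducible
left module is one half of a dual representation, but the other half may be very
far from irreducible; see \cite{BD1} and \cite[Theorem~2.2]{CDM}. We know of no
earlier result which provides even one dually irreducible representation for an
arbitrary separable Banach algebra with unit.

Our first main result, proved in Section~\ref{sec dual}, is that {\it the radical of
every separable Banach algebra is the intersection of the kernels of its dually
irreducible representations}. Thus Bonsall and Duncan's stronger notion of
irreducibility loses nothing of the Jacobson radical. The representations come from
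single elements: we find elements which lie in exactly one maximal left ideal and
exactly one maximal right ideal, and for which the two quotient modules are in
duality.

Section~\ref{sec ultra} deals with faithful representations. Following
Mathieu~\cite{Ma1}, a non-zero Banach algebra $\cA$ is {\it ultraprime\/} if there is
$\kappa>0$ with
\begin{equation}\label{eq ultra}
\sup_{\|h\|\le1}\|ahb\|\ge\kappa\|a\|\,\|b\|\qquad(a,b\in\cA).
\end{equation}
Our second main result is that {\it a separable Banach algebra is ultraprime if and
only if it is isomorphic to a closed, uniformly transitive algebra of operators on a
Banach space}. The isomorphism can be chosen to be half of a dual representation
whose other half has the same properties. So primitivity with uniform bounds is
left--right symmetric. Prime $C^*$-algebras are ultraprime~\cite{Ma2}, and the result
therefore contains Dixmier's theorem~\cite{Di} that a separable prime $C^*$-algebra
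is primitive. Weaver's prime, non-primitive $C^*$-algebra~\cite{We} shows that it
fails without separability. We do not know whether the first result needs
separability.

In Section~\ref{sec AB} we turn to the algebras which prompted this work. Let $S$ be
the monoid generated by $x$, $y$ and $y^{-1}$ with the relation $yx=xy^2$. Its algebra
$\C S$ is one of Irving's examples. Crabb, Duncan and McGregor~\cite{CDM} proved that
all its irreducible right modules are finite-dimensional, and that two Banach algebra
completions, $A=\ell^1(S)$ and $B$, are left-primitive. They left open whether $A$ or
$B$ is right-primitive. We show that both are. We also find all the primitive ideals
of infinite codimension in $B$, disprove their conjecture on the irreducible right
representations of $B$, and answer their question on non-faithful irreducible left
representations. In Section~\ref{sec app} we show that no countable cancellative
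monoid has an $\ell^1$-algebra which is primitive on one side only. All these results
are on the positive side; they do not decide the question of Bonsall and Duncan for
arbitrary Banach algebras.

The argument of Section~\ref{sec dual} is geometric. We consider points at which the
set of singular elements can be touched by the vertex of a cone, and show that, at a
generic such point, the lines contained in that set lie in one closed hyperplane. The
cones are moved by the method of Bishop and Phelps~\cite{BP}. The generic additivity
of tangent directions is similar in spirit to the results of Preiss and
Zaj\'{\i}\v{c}ek~\cite{PZ} on directional derivatives. The conclusion may be seen as a
non-commutative analogue of the peak point theorems of Bishop~\cite{Bi} and
Dales~\cite{Da}.

\section{Some dual representation theory for separable Banach algebras}
\label{sec dual}

Unless we say otherwise, $\cA$ is a complex Banach algebra with a unit of norm $1$.
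Scalars are identified with multiples of the unit, and {\it singular\/} means not
invertible.

We recall from \cite{BD1} how a functional $f\in\cA'$ gives a dual representation.
Put
$$
L_f=\{a:f(\cA a)=(0)\},\qquad K_f=\{a:f(a\cA)=(0)\}.
$$
The modules are $X_f=\cA/L_f$ and $Y_f=\cA/K_f$, and the form is
$\langle a+L_f,b+K_f\rangle=f(ba)$. The representation is dually irreducible when
$L_f$ and $K_f$ are maximal. Our task is therefore to find a maximal left ideal and a
maximal right ideal whose sum is not dense.

For $0<\theta<1$ define convex cones in $\cA$ by
$$
C_\theta=\{s+w:s>0,\ \|w\|<\theta s\},\qquad
\Gamma_\theta=\{s+w:s\ge0,\ \|w\|\le\theta s\}.
$$
The cone $\Gamma_\theta$ is closed, its non-zero elements are invertible, and
$0\notin C_\theta$. Let
$$
Z=\{(z,\theta)\in\cA\times(0,1):\mbox{$z$ is singular and every element of
$z+C_\theta$ is invertible}\}.
$$
This set contains $(0,\theta)$ for every $\theta$, and it is closed in
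$\cA\times(0,1)$. Indeed, let $(z_n,\theta_n)\in Z$ converge to $(z,\theta)$. Then $z$
is singular, and if $\|w\|<\theta s$ then $\|w+z-z_n\|<\theta_ns$ for large $n$, so
that $z+s+w\in z_n+C_{\theta_n}$. Thus $Z$ is completely metrizable, and Baire's
theorem applies to it.

If $(z,\theta)\in Z$ then $z$ has neither a right nor a left inverse. For if $zd=1$,
say, then $(z+t)d$ and $z+t$ are invertible for small $t>0$, which makes $d$ and $z$
invertible.

The following lemma moves a singular element into $Z$, at the price of narrowing the
cone.

\begin{LEM}\label{lem slide}
Let $(z,\theta)\in Z$, let $0<\theta'<\theta$, and let $z'$ be singular. Then there is
$\gamma\in\Gamma_{\theta'}$ such that
$$
(z'+\gamma,\theta')\in Z\qquad\mbox{and}\qquad
\|\gamma\|\le\frac{2\|z'-z\|}{\theta-\theta'}.
$$
\end{LEM}

\begin{proof}
Write $\Gamma=\Gamma_{\theta'}$, and let $N$ be the set of $\gamma\in\Gamma$ for which
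$z'+\gamma$ is singular. Then $N$ is closed and $0\in N$. Let $\gamma=s+w\in N$ with
$s>0$ and $\|w\|\le\theta's$. Since $z'+\gamma\notin z+C_\theta$, we have
$\|z'-z+w\|\ge\theta s$, and so $(\theta-\theta')s\le\|z'-z\|$. As
$\|\gamma\|\le2s$, every element of $N$ satisfies the stated bound.

Choose $\tau\in\cA'$ with $\tau(1)=\|\tau\|=1$. Then
\begin{equation}\label{eq cone}
\re\tau(\gamma)\ge\tfrac12(1-\theta')\|\gamma\|\qquad(\gamma\in\Gamma).
\end{equation}
Put $\gamma_0=0$. Given $\gamma_k\in N$, let $N_k=N\cap(\gamma_k+\Gamma)$ and choose
$\gamma_{k+1}\in N_k$ with $\re\tau(\gamma_{k+1})>\sup_{N_k}\re\tau-2^{-k}$. The
non-empty closed sets $N_k$ decrease. By (\ref{eq cone}), every point of $N_{k+1}$ is
within $2^{1-k}/(1-\theta')$ of $\gamma_{k+1}$. Hence their intersection is a single
point $\gamma$. The set $N\cap(\gamma+\Gamma)$ lies in every $N_k$, so it equals
$\{\gamma\}$. Thus $z'+\gamma$ is singular and every element of
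$z'+\gamma+C_{\theta'}$ is invertible.
\end{proof}

\begin{THM}\label{thm generic}
Let $\cA$ be separable. There is a dense $G_\delta$ subset $Z_0$ of $Z$ with the
following property. If $(z,\theta)\in Z_0$, then $z$ lies in exactly one maximal right
ideal $K$ and in exactly one maximal left ideal $L$, and
$$
\dist(1,K+L)\ge\theta.
$$
\end{THM}

\begin{proof}
Let $\mathcal U$ be a countable base for the topology of $\cA$. For $U\in\mathcal U$,
let $O(U)$ be the interior, relative to $Z$, of
$$
\{(z,\theta)\in Z:\mbox{for each $a\in U$ there is $\lambda\in\C$ with
$z-\lambda a$ invertible}\}.
$$
The boundary of an open set is closed and nowhere dense. So the set $Z_0$ of points
which lie on the boundary of no $O(U)$ is a dense $G_\delta$ in $Z$. A point of $Z_0$
which is in the closure of $O(U)$ belongs to $O(U)$.

Fix $(z,\theta)\in Z_0$ and put
$$
H=\{a\in\cA:\mbox{$z-\lambda a$ is singular for all $\lambda\in\C$}\}.
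$$
Let $T$ be the set of all $h\in\cA$ with this property: for each
$\theta'\in(0,\theta)$ there is $t_0>0$ such that
\begin{equation}\label{eq T}
z+th+s+w\ \mbox{ is invertible whenever }\ 0<t<t_0,\ \ s\ge t,\ \ \|w\|\le\theta's.
\end{equation}
Clearly $0\in T$. Also
\begin{equation}\label{eq far}
\|1+h\|\ge\theta\qquad(h\in T),
\end{equation}
for otherwise we could take $s=t$ and $w=-t(1+h)$ in (\ref{eq T}) and find that $z$ is
invertible.

We claim that $T+H\subseteq T$. Let $h\in T$, and let $a\in\cA$ be such that
$h+a\notin T$. We have to show that $a\notin H$. There are $\theta_1<\theta$, positive
numbers $t_n\to0$, numbers $s_n\ge t_n$ and elements $w_n$ with
$\|w_n\|\le\theta_1s_n$, such that
$$
z_n=z+t_n(h+a)+s_n+w_n
$$
is singular. Since $z_n\notin z+C_\theta$, we have
$(\theta-\theta_1)s_n\le t_n\|h+a\|$. Hence $z_n\to z$. Put
$\eps=(\theta-\theta_1)/2$, and choose $U\in\mathcal U$ such that $a\in U$ and
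$\|a'-a\|<\eps/2$ for all $a'\in U$.

Now let $\theta'$ be any number with $\theta_1+\eps<\theta'<\theta$. By
Lemma~\ref{lem slide} there are $\gamma_n\in\Gamma_{\theta'}$ with $\gamma_n\to0$ and
$(z_n+\gamma_n,\theta')\in Z$. Suppose that $a'\in U$ and
$\|z'-z_n-\gamma_n\|<\eps t_n/2$. Then
$$
z'-t_na'=z+t_nh+(s_n+w_n'+\gamma_n),
$$
where
$$
w_n'=w_n+t_n(a-a')+(z'-z_n-\gamma_n),\qquad
\|w_n'\|\le\theta_1s_n+\eps t_n\le\theta's_n.
$$
Thus $s_n+w_n'+\gamma_n$ has the form $s+w$ with $s\ge t_n$ and $\|w\|\le\theta's$. Let
$t_0$ be as in (\ref{eq T}) for $h$ and $\theta'$. If $t_n<t_0$, then $z'-t_na'$ is
invertible for all such $z'$ and $a'$, and so $(z_n+\gamma_n,\theta')\in O(U)$.
Letting $n\to\infty$, we see that $(z,\theta')$ is in the closure of $O(U)$. Since $U$
does not depend on $\theta'$, the same is true of $(z,\theta)$. Therefore
$(z,\theta)\in O(U)$, and so $a\notin H$. This proves the claim.

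The set $H$ is closed under multiplication by scalars. By the claim its linear span
lies in $T$, and (\ref{eq far}) gives
\begin{equation}\label{eq span}
\dist(1,\operatorname{span}H)\ge\theta.
\end{equation}
Let $K$ be the union of all proper right ideals which contain $z$; one such ideal is
$z\cA$. A proper right ideal consists of singular elements, so $K\subseteq H$. The
span of $K$ is a right ideal containing $z$, and it is proper by (\ref{eq span}).
Hence it equals $K$. Thus $K$ is the largest proper right ideal containing $z$, and so
it is the only maximal one. In the same way there is exactly one maximal left ideal
$L$ containing $z$, and $L\subseteq H$. The last assertion follows from
(\ref{eq span}).
\end{proof}

\begin{THM}\label{thm radical}
Let $\cA$ be a separable Banach algebra, with or without unit. Then the Jacobson
radical of $\cA$ is the intersection of the kernels of the dually irreducible
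representations of $\cA$. If $\cA$ has a unit of norm $1$ and $\eps>0$, it is enough
to use the dually irreducible representations $(X_f,Y_f)$ with $f(1)=1$ and
$\|f\|<1+\eps$.
\end{THM}

\begin{proof}
The radical lies in all the kernels. Let $b$ be outside the radical, and suppose first
that $\cA$ has a unit of norm $1$. There is $c\in\cA$ such that $1-bc$ is singular.
Choose $(1+\eps)^{-1}<\theta_1<\theta_2<1$. Lemma~\ref{lem slide}, applied at
$(0,\theta_2)$, gives $\gamma\in\Gamma_{\theta_1}$ with
$(1-bc+\gamma,\theta_1)\in Z$. Since $1+\gamma$ is invertible, the open subset
$$
\{(z,\theta)\in Z:\theta>(1+\eps)^{-1},\ \mbox{$z+bc$ is invertible}\}
$$
of $Z$ is non-empty. Take a point $(z,\theta)$ of $Z_0$ in this set, and let $K$ and
$L$ be as in Theorem~\ref{thm generic}. Then $b\notin K$, because $z\in K$ and
$z+bc\notin K$.

By the Hahn--Banach theorem there is $f\in\cA'$ with $f(K+L)=(0)$, $f(1)=1$ and
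$\|f\|\le1/\theta<1+\eps$. The ideals $K_f$ and $L_f$ are proper, and they contain $K$
and $L$ respectively. Hence $K_f=K$ and $L_f=L$. So $(X_f,Y_f)$ is dually irreducible,
and its kernel, being contained in $K$, omits $b$.

In general we apply this to the unitization of $\cA$, which has the same radical. The
ideal $\cA$ acts non-trivially on the two modules, and so it acts irreducibly on both.
\end{proof}

\begin{COR}
In a separable Banach algebra, every left-primitive or right-primitive ideal is an
intersection of ideals which are both left-primitive and right-primitive.
\end{COR}

\begin{proof}
Apply Theorem~\ref{thm radical} to the quotient, which is a separable semi-simple
Banach algebra.
\end{proof}

\section{Some representation theory for ultraprime Banach algebras}
\label{sec ultra}

Uniform transitivity was introduced in \cite{BD1}. A non-zero Banach left module $X$
is {\it uniformly transitive\/} if there is a constant $\alpha$ such that, whenever
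$\|\xi\|=1$ and $\|\xi'\|\le1$, we have $a\xi=\xi'$ for some $a\in\cA$ with
$\|a\|\le\alpha$. We call $X$ {\it norming\/} if there is $\delta>0$ such that each
$a\in\cA$ has operator norm at least $\delta\|a\|$ on $X$. This says that the
representation is an isomorphism of $\cA$ onto a closed algebra of operators. The two
properties are quantitative forms of irreducibility and faithfulness. We use the same
terms for right modules.

To apply Lemma~\ref{lem slide} with bounds, we need small singular perturbations in a
given one-sided ideal.

\begin{LEM}\label{lem sing}
Suppose that $\cA$ satisfies (\ref{eq ultra}), and put $C=6/\kappa$. For each non-zero
$b\in\cA$ there is $c\in\cA$ such that $\|c\|\le C/\|b\|$ and $1-bc$ is singular.
\end{LEM}

\begin{proof}
Suppose not. Then $R(c)=(1-bc)^{-1}b$ is holomorphic on an open set containing the
closed ball $\|c\|\le C/\|b\|$, and its derivative at $c$ in the direction $h$ is
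$R(c)hR(c)$. Put $r_n=3/(2^n\kappa\|b\|)$, so that $\sum_{n\ge0}r_n=C/\|b\|$. Starting
from $c_0=0$, we construct $c_n$ with
$$
\|R(c_n)\|\ge2^n\|b\|,\qquad\|c_{n+1}-c_n\|\le r_n.
$$
Given $c_n$, choose $h$ with $\|h\|\le1$ and
$\|R(c_n)hR(c_n)\|\ge\frac23\kappa\,4^n\|b\|^2$. By Cauchy's estimate,
$$
\max_{|\lambda|=r_n}\|R(c_n+\lambda h)\|\ge r_n\|R(c_n)hR(c_n)\|\ge2^{n+1}\|b\|.
$$
Take $c_{n+1}=c_n+\lambda h$, where $\lambda$ gives the maximum. The sequence $(c_n)$
converges in the closed ball while $\|R(c_n)\|\to\infty$, contrary to the continuity
of $R$.
\end{proof}

\begin{THM}\label{thm ultra}
For a separable Banach algebra $\cA$, with or without unit, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] $\cA$ is ultraprime.
\item[\rm(ii)] $\cA$ has a norming, uniformly transitive left module.
\item[\rm(iii)] $\cA$ has a norming, uniformly transitive right module.
\item[\rm(iv)] $\cA$ has a dual representation in which both modules are norming and
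uniformly transitive.
\end{enumerate}
In particular, a separable ultraprime Banach algebra is both left-primitive and
right-primitive.
\end{THM}

\begin{proof}
Clearly (iv) implies (ii) and (iii). Assume (ii), with constants $\alpha$ and
$\delta$, and let $\|a\|=\|b\|=1$. Choose unit vectors $\xi$ and $\xi'$ with
$\|b\xi\|\ge\delta/2$ and $\|a\xi'\|\ge\delta/2$. There is $h$ with $\|h\|\le\alpha$
and $hb\xi=\|b\xi\|\xi'$, and then $\|ahb\xi\|\ge\delta^2/4$. Since the module action
is bounded, (i) follows. Similarly (iii) implies (i).

Now assume (i), and suppose first that $\cA$ has a unit. After an equivalent renorming
we have $\|1\|=1$, and so $\kappa\le1$. Put $C=6/\kappa$ and $\rho=4C^2/\kappa$. For
$a\in\cA$ define open subsets of $Z$ by
\begin{align*}
Q(a)&=\{(z,\theta)\in Z:\|1-zd-ac\|<\tfrac14\mbox{ for some $c,d\in\cA$ with }
\|c\|\le\rho\},\\
Q^*(a)&=\textstyle\bigcup_{\|h\|\le1}Q(ha).
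\end{align*}
The opposite algebra satisfies (\ref{eq ultra}) and has the same space $Z$, so it
gives two more families of open subsets of $Z$. Let $D$ be a countable dense subset of
$\cA$. By Baire's theorem we can fix $(z,\theta)\in Z_0$, with $\theta>\frac12$, which
is on the boundary of no set of these four families with $a\in D$. Let $K$ and $L$ be
as in Theorem~\ref{thm generic}. As in the proof of Theorem~\ref{thm radical}, the
modules $\cA/L$ and $\cA/K$ form a dual representation. By symmetry it is enough to
show that $Y=\cA/K$ is norming and uniformly transitive. Write $v=1+K$, and note that
$\|v\|=1$.

Let $t>0$, $\gamma\in\Gamma_\theta$ and $u=z+t+\gamma$. Every element at distance less
than $t/2$ from $u$ lies in $z+C_\theta$, and so is invertible. By
Lemma~\ref{lem sing} with $b=u^{-1}$, some element within $C/\|u^{-1}\|$ of $u$ is
singular. Hence
\begin{equation}\label{eq res}
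\|(z+t+\gamma)^{-1}\|\le2C/t\qquad(t>0,\ \gamma\in\Gamma_\theta).
\end{equation}
Put $t_n=1/n$ and $e_n=t_n(z+t_n)^{-1}$. Since $1-e_n=z(z+t_n)^{-1}\in K$, we have
\begin{equation}\label{eq en}
\|e_na\|\ge\|va\|\qquad(a\in\cA).
\end{equation}

We claim that {\it if $(a_n)$ is a bounded sequence with $\|e_na_n\|\ge\kappa/2$ for
all $n$, then $(z,\theta)$ is in the closure of\/ $\bigcup_nQ(a_n)$}. Apply
Lemma~\ref{lem sing} with $b=(z+t_n)^{-1}a_n$. It gives $c_n$ such that
$\|c_n\|\le2Ct_n/\kappa$ and $z+t_n-a_nc_n$ is singular. These singular elements tend
to $z$. Let $0<\theta'<\theta$. By Lemma~\ref{lem slide} there are
$\gamma_n\in\Gamma_{\theta'}$ with $\gamma_n\to0$ such that $(z_n,\theta')\in Z$,
where
$$
z_n=u_n-a_nc_n,\qquad u_n=z+t_n+\gamma_n.
$$
Now $1=z_nu_n^{-1}+a_nc_nu_n^{-1}$, and $\|c_nu_n^{-1}\|\le\rho$ by (\ref{eq res}).
Thus $(z_n,\theta')\in Q(a_n)$. The claim follows on letting $n\to\infty$ and then
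$\theta'\to\theta$.

To prove uniform transitivity, let $\eta=va$ be a unit vector of $Y$. Choose $a'\in D$
with $\|a-a'\|<1/(4\rho)$. By (\ref{eq en}), $\|e_na'\|\ge\frac12\ge\kappa/2$ for all
$n$. By the claim $(z,\theta)$ is in the closure of $Q(a')$, and hence in $Q(a')$. So
there are $c$ and $d$ with $\|c\|\le\rho$ such that $g=zd+ac$ satisfies
$\|1-g\|<\frac12$. Since $vz=0$, we obtain
\begin{equation}\label{eq return}
\eta\,cg^{-1}=v,\qquad\|cg^{-1}\|\le2\rho.
\end{equation}
Each vector in the unit ball of $Y$ has the form $vb$ with $\|b\|\le2$. Therefore $Y$
is uniformly transitive, with constant $4\rho$.

To prove that $Y$ is norming, let $\|a\|=1$, and again choose $a'\in D$ with
$\|a-a'\|<1/(4\rho)$. We have $\|a'\|>\frac34$, and $\|e_n\|\ge1$ by (\ref{eq en}). So
(\ref{eq ultra}) gives $h_n$ with $\|h_n\|\le1$ and $\|e_nh_na'\|\ge\kappa/2$. By the
claim $(z,\theta)$ is in the closure of $Q^*(a')$, and hence in $Q^*(a')$. Thus
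$\|1-zd-hac\|<\frac12$ for some $h,c,d$ with $\|h\|\le1$ and $\|c\|\le\rho$. It
follows that $\|vhac\|>\frac12$. As $\|vh\|\le1$, the operator norm of $a$ on $Y$ is
at least $1/(2\rho)$.

Finally suppose that $\cA$ has no unit, and let $\cA^\#$ be its unitization. For
$u\in\cA^\#$ put
$$
|u|_1=\sup\|uh\|,\qquad|u|_2=\sup\|hu\|,
$$
where $h$ runs over the unit ball of $\cA$. By (\ref{eq ultra}),
$|a|_1\ge\kappa\|a\|$ for $a\in\cA$. If $|1-e|_1=0$ with $e\in\cA$, then $e$ is a left
unit for $\cA$. Then $|ae-a|_1=0$ for all $a\in\cA$, so $e$ is a unit, which is
excluded. Thus $|\cdot|_1$ is a norm on $\cA^\#$. It is equivalent to the given norm
on the complete subspace $\cA$ of codimension one, and hence on $\cA^\#$. The same
holds for $|\cdot|_2$. For $u,u'\in\cA^\#$, the supremum of $\|uh_1h_2h_3u'\|$ over
$h_1,h_2,h_3$ in the unit ball of $\cA$ is at least $\kappa|u|_1|u'|_2$. So $\cA^\#$
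is ultraprime, and we may construct the dual representation of $\cA^\#$ as above.

The module $Y$ is norming for $\cA$. The submodule $v\cA=Y\cA$ is non-zero, so $v=vj$
for some fixed $j\in\cA$. In (\ref{eq return}) we may therefore replace $cg^{-1}$ by
the element $cg^{-1}j$ of the ideal $\cA$, and $2\rho$ by $2\rho\|j\|$. Hence $Y$ is
uniformly transitive for $\cA$. The left module is treated in the same way.
\end{proof}

\section{Some representation theory for the algebras of Crabb, Duncan and McGregor}
\label{sec AB}

The monoid $S$ consists of the elements $x^my^n$ with $m\ge0$ and $n\in\mathbb Z$, and
$$
x^my^n\cdot x^py^q=x^{m+p}y^{2^pn+q}.
$$
We have $A=\ell^1(S)$. Write $\sigma(\zeta)=\zeta^2$ for $\zeta$ in the unit circle
$\T$. The algebra $B$ consists of the series $\sum_{m\ge0}x^m\phi_m$ with
$\phi_m\in C(\T)$ and finite norm $\sum\|\phi_m\|_\infty$. Its product is given by
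$$
x^m\phi\cdot x^n\psi=x^{m+n}(\phi\circ\sigma^n)\psi,
$$
and $y$ corresponds to the function $\zeta\mapsto\zeta$.

\begin{THM}\label{thm A}
The algebra $A$ is ultraprime. Hence it has a faithful dually irreducible
representation, and it is right-primitive.
\end{THM}

\begin{proof}
Let $E$ be a finite subset of $S$, and put $g=x^{2j}y^{2^j}$. Suppose that
$$
x^my^n\cdot g\cdot x^py^q=x^{m'}y^{n'}\cdot g\cdot x^{p'}y^{q'},
$$
where the four outer factors lie in $E$. Then $m+p=m'+p'$ and
$$
(2^pn-2^{p'}n')4^j+(2^p-2^{p'})2^j+(q-q')=0.
$$
If $j$ is large enough, depending only on $E$, the three brackets must vanish. Then
$(m,n,p,q)=(m',n',p',q')$. Thus $\|agb\|=\|a\|\,\|b\|$ whenever $a$ and $b$ are
supported in $E$. Both sides of (\ref{eq ultra}) are continuous in $a$ and $b$, so it
holds with $\kappa=1$. Now apply Theorem~\ref{thm ultra}.
\end{proof}

For $B$ we construct a suitable singular element directly. This also deals with the
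quotients of $B$. For a closed set $F\subseteq\T$ with $\sigma(F)\subseteq F$, let
$I_F$ be the closed ideal of those series whose coefficients all vanish on $F$. The
quotient $B_F=B/I_F$ is defined like $B$, with $C(F)$ in place of $C(\T)$. We call $F$
{\it transitive\/} if it is the closure of $\{\sigma^k\zeta:k\ge1\}$ for some
$\zeta\in F$. If $F$ is also infinite, then the points $\sigma^k\zeta$ $(k\ge0)$ are
distinct and accumulate at $\zeta$, so that every tail of this sequence is dense
in~$F$.

The next lemma is a one-sided relative of the intersection property proved for
homeomorphisms in \cite{JST}. Irreducible representations in that setting are studied
in~\cite{JT}.

\begin{LEM}\label{lem monomial}
Let $F$ be infinite and transitive. Every non-zero closed ideal $J$ of $B_F$ contains
an element $x^m\psi$ with $\psi\ne0$.
\end{LEM}

\begin{proof}
Let $b=\sum_{j\ge m}x^j\phi_j\in J$ with $\phi_m\ne0$. Choose a point $\omega$ of the
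dense orbit with $\phi_m(\omega)\ne0$. After multiplying $b$ on the right by a
function, we may suppose that $\phi_m=1$ near $\omega$. Choose $N\ge m$ with
$\sum_{j>N}\|\phi_j\|_\infty\le\frac12$. The points $\sigma^j\omega$ are distinct. So
there are continuous $\psi,\chi:F\to[0,1]$ such that $\psi(\omega)=1$, $\phi_m=1$ on
$\supp\psi$, $\chi=1$ on $\sigma^m(\supp\psi)$, and $\chi=0$ on $\sigma^j(\supp\psi)$
for $m<j\le N$. Then
$$
\chi b\psi=x^m\psi+\sum_{j>N}x^{j-m}\cdot x^m\psi\cdot(\chi\circ\sigma^j)\phi_j
$$
belongs to $J$. Hence $\|x^m\psi+J\|\le\frac12\|x^m\psi+J\|$, and so $x^m\psi\in J$.
\end{proof}

In the following proof, the use of the words $w_n=w_{n-1}h_nw_{n-1}$ along a recurrent
orbit to bound a spectral radius from below comes from Donsig, Katavolos and
Manoussos~\cite{DKM}.

\begin{LEM}\label{lem nil}
Let $F$ be infinite and transitive. There is $a\in B_F$, with spectral radius at least
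$\frac14$, which is nilpotent modulo every non-zero closed ideal of $B_F$.
\end{LEM}

\begin{proof}
Let $\zeta$ be as in the definition of transitivity, and let $V_1,V_2,\ldots$ be a
base of non-empty open sets for $F$. We shall choose $h_n=x^{l_n}\psi_n$ with
$0\le\psi_n\le1$, and put
$$
a_0=0,\quad a_n=a_{n-1}+2^{-n}h_n,\qquad w_0=1,\quad w_n=w_{n-1}h_nw_{n-1}.
$$
We arrange, by induction, that $a_n$ is nilpotent and that $w_n=x^{d_n}\chi_n$ with
$\chi_n=1$ near $\zeta$.

Suppose that this holds for $n-1$. Let $d$ bound the degrees in $x$ of all the powers
of $a_{n-1}$, and put $\zeta_n=\sigma^{d_{n-1}}\zeta$. For $1\le j\le n$ choose
$k(n,j)\ge0$ with $\sigma^{k(n,j)}\zeta_n\in V_j$. Then choose
$l_n\ge n+\max_jk(n,j)$ such that $\chi_{n-1}=1$ near $\sigma^{l_n}\zeta_n$. Since
$\zeta_n$ is not periodic, we can take $\psi_n$ equal to $1$ near $\zeta_n$, with
support $E_n$ so small that
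$$
\sigma^{k(n,j)}(E_n)\subseteq V_j\quad(j\le n),\qquad
\sigma^k(E_n)\cap E_n=\emptyset\quad(1\le k\le l_n+d).
$$
Then
$\chi_n=(\chi_{n-1}\circ\sigma^{l_n+d_{n-1}})(\psi_n\circ\sigma^{d_{n-1}})\chi_{n-1}$
equals $1$ near $\zeta$. The second condition on $E_n$ gives
$h_n\,x^i\phi\,h_n=0$ for $0\le i\le d$ and all $\phi$. So every product of factors
$a_{n-1}$ and $h_n$ in which $h_n$ occurs at least twice is zero. It follows that
$a_n$ is nilpotent.

Let $a=\sum2^{-n}h_n$. The word $w_n$ has $2^n-1$ letters, of which $2^{n-j}$ are
$h_j$. All the coefficient functions are non-negative, and so
$$
\|a^{2^n-1}\|\ge\prod_{j=1}^n2^{-j2^{n-j}}\ge4^{-2^n}.
$$
Thus the spectral radius of $a$ is at least $\frac14$.

Let $J$ be a non-zero closed ideal. Take $x^m\psi\in J$ as in
Lemma~\ref{lem monomial}, and take $j$ such that $\psi$ has no zero in $V_j$. Let
$n\ge\max\{j,m\}$ and $k=k(n,j)$. Then
$$
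x^{l_n}(\psi\circ\sigma^k)=x^{l_n-m-k}\cdot x^m\psi\cdot x^k\in J.
$$
Since $\psi\circ\sigma^k$ has no zero in $E_n$, it divides $\psi_n$ in $C(F)$. Hence
$h_n\in J$ for all such $n$. So $a+J=a_n+J$ for large $n$, and this is nilpotent.
\end{proof}

\begin{THM}\label{thm B}
For an ideal $P$ of infinite codimension in $B$, the following are equivalent: $P$ is
left-primitive; $P$ is right-primitive; $P=I_F$ for an infinite transitive set $F$. In
particular, $B$ is right-primitive.
\end{THM}

\begin{proof}
Let $F$ be infinite and transitive. Take $a$ as in Lemma~\ref{lem nil}, and let
$\lambda\ne0$ be a point of its spectrum of largest modulus. Then $\lambda-a$ is a
singular limit of invertible elements, so it lies in a maximal right ideal $K$ of
$B_F$. The kernel $J$ of the module $B_F/K$ is a closed ideal contained in $K$. If
$J\ne(0)$ then $\lambda-a$ is invertible modulo $J$, which gives $1\in K$. Hence
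$J=(0)$ and $I_F$ is right-primitive. The same argument applies on the left. The
circle itself is transitive, and $I_\T=(0)$.

Conversely, let $P$ be left- or right-primitive, and so closed and prime. We have
$x\notin P$, for otherwise $B/P$ would be commutative and hence $1$-dimensional. Since
$x^mBx\subseteq x^{m+1}B$, no power of $x$ is in $P$. If $x^m\phi\in P$, then the
identity $x^m\cdot x^j\chi\cdot\phi=x^j\cdot x^m\phi\cdot\chi$ gives
$x^mB\phi\subseteq P$. Therefore
\begin{equation}\label{eq strip}
x^m\phi\in P\quad\mbox{implies}\quad\phi\in P.
\end{equation}
The ideal $P\cap C(\T)$ consists of the functions vanishing on some non-empty closed
set $F$. From $\phi x=x(\phi\circ\sigma)$ and (\ref{eq strip}) we get
$\sigma(F)\subseteq F$, and clearly $I_F\subseteq P$.

If neither $\phi$ nor $\psi$ vanishes identically on $F$, then
$\phi Bx\psi\not\subseteq P$. So $(\phi\circ\sigma^k)\psi$ is not identically zero on
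$F$ for some $k\ge1$. Thus $F\cap\bigcup_{k\ge1}\sigma^{-k}(V)$ is dense in $F$ for
every non-empty open subset $V$ of $F$. By Baire's theorem $F$ is transitive. If $F$
were finite it would be a cycle, of length $k$ say. Then $x^k$ would be central in
$B_F$ and scalar in $B/P$, and $B/P$ would be finite-dimensional. So $F$ is infinite,
and Lemma~\ref{lem monomial} and (\ref{eq strip}) give $P=I_F$.
\end{proof}

\begin{RMK}
It was conjectured in \cite{CDM} that every irreducible right representation of $B$ of
dimension greater than $1$ is one of those constructed there from minimal closed
$\sigma$-invariant sets. None of those representations is faithful, so
Theorem~\ref{thm B} disproves the conjecture.

It was also asked there whether $A$ or $B$ has a non-faithful irreducible left
representation of infinite dimension. Both do. Let $F$ be an infinite minimal set (see
\cite{CDM}). It is transitive and contains no periodic point, so $F\ne\T$, and
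Theorem~\ref{thm B} settles the case of $B$. By \cite[Theorem~2.4]{CDM}, $A$ has a
right-primitive ideal which omits $x$ and contains every function in the Wiener
algebra that vanishes on $F$. By the corollary to Theorem~\ref{thm radical}, some
left-primitive ideal $P$ has the same two properties. In every finite-dimensional
irreducible representation in which $x$ is non-zero, $y$ has an eigenvalue which is
periodic under $\sigma$ \cite[Theorem~2.3]{CDM}. A smooth function which vanishes on
$F$ but not at this eigenvalue belongs to $P$ and acts non-trivially. Hence $P$ has
infinite codimension.
\end{RMK}

\section{Appendix: primitivity of $\ell^1(M)$ for a cancellative monoid $M$}
\label{sec app}

We show here that Theorem~\ref{thm A} is an instance of a general fact. Let $M$ be a
countable cancellative monoid, which need not embed in a group. Consider the following
condition.
\begin{quote}
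$(*)$\quad There do not exist $b\in M$ and a non-empty finite set
$N\subseteq M\setminus\{b\}$ such that $Ngb=bgN$ for all $g\in M$.
\end{quote}
In a group, $(*)$ says that every conjugacy class other than $\{1\}$ is infinite.
Ultraprime group algebras were studied by Willis~\cite{Wi}, and finite conjugacy
methods for cancellative semigroups were used by Okni\'nski~\cite{Ok} to study prime
semigroup rings. We use a random walk instead. The facts we need about Markov chains
with countably many states are that the probability of being at a given state at time
$n$ tends to $0$ unless that state is positive recurrent, and that a positive
recurrent class is closed and carries a strictly positive stationary probability.

\begin{LEM}\label{lem unique}
Suppose that $M$ satisfies $(*)$. For each finite $E\subseteq M$ there is $g\in M$
such that $(s,t)\mapsto sgt$ is injective on $E\times E$.
\end{LEM}

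\begin{proof}
Let $M$ act coordinatewise, on both sides, on the pairs in $M\times M$. For a pair
$\alpha=(s,s')$ write
$$
\bar\alpha=(s',s),\qquad\alpha^\perp=\{(t,t'):st=s't'\}.
$$
We call the sets $\alpha^\perp$ {\it states}. The monoid acts on the states on the
right by $\Omega\cdot g=\{\beta:g\beta\in\Omega\}$, so that
$\alpha^\perp\cdot g=(\alpha g)^\perp$. By cancellation,
$(g\alpha)^\perp=\alpha^\perp$, and a state contains $\beta g$ if and only if it
contains $\beta$. If $\beta=(t,t')\in\alpha^\perp$ then $\alpha t=s'\bar\beta$. Hence
\begin{equation}\label{eq state}
\beta=(t,t')\in\Omega\quad\mbox{implies}\quad\Omega\cdot t=\bar\beta^\perp.
\end{equation}
The action fixes the empty set and the diagonal $\Delta=(1,1)^\perp$.

Let $\mu$ be a strictly positive probability on $M$, and let $G_n=g_1\cdots g_n$,
where the $g_i$ are independent with law $\mu$. By cancellation it is enough to show
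that $\Prob(sG_nt=s'G_nt')\to0$ whenever $t\ne t'$. Suppose that this fails for
$\alpha=(s,s')$ and $\beta=(t,t')$. The states $\Omega_n=\alpha^\perp\cdot G_n$ form a
Markov chain, and $\Prob(\beta\in\Omega_n)$ does not tend to $0$. By (\ref{eq state}),
$$
\mu(t)\,\Prob(\beta\in\Omega_n)\le
\Prob(\Omega_n\ne\emptyset,\ \Omega_{n+1}=\bar\beta^\perp).
$$
If $\bar\beta^\perp$ were empty, the events on the right would be disjoint and their
probabilities would tend to $0$. So $\bar\beta^\perp$ is non-empty and positive
recurrent. Let $\cC$ be its class and $\pi$ the stationary probability on $\cC$. We
have $\bar\beta^\perp\ne\Delta$ since $t\ne t'$, and therefore $\Delta\notin\cC$.

For a pair $\gamma$ put $p(\gamma)=\pi\{\Omega\in\cC:\gamma\in\Omega\}$, and let
$m=\sup p>0$. Stationarity gives
\begin{equation}\label{eq harmonic}
m-p(\gamma)=\sum_{g\in M}\mu(g)\big(m-p(g\gamma)\big).
\end{equation}
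We claim that $p(\delta)=m$ for every pair $\delta=(b,b')$ with
$\bar\delta^\perp\in\cC$. Choose a finite $E_0\subseteq M$ such that
$\pi\{\bar\delta^\perp\cdot w:w\in E_0\}>1-m/2$. Let $0<\eps<m/2$, and choose $\gamma$
with $p(\gamma)>m-\eps$. Then $\gamma\in\bar\delta^\perp\cdot w$ for some $w\in E_0$.
Writing $w\gamma=(u,u')$, we have $b'u=bu'$, and so $bw\gamma=\delta u$. Hence
$p(bw\gamma)=p(\delta)$, and (\ref{eq harmonic}) gives $\mu(bw)(m-p(\delta))<\eps$.
Since $E_0$ is finite and does not depend on $\eps$, the claim follows.

For $b\in M$ put $N(b)=\{b':(b',b)^\perp\in\cC\}$. A state contains at most one pair
with first entry $b$, so the claim gives $|N(b)|\le1/m$. Also $t'\in N(t)$,
$b\notin N(b)$, and $gN(b)h\subseteq N(gbh)$ for all $g,h\in M$. Choose $b$ with
$|N(b)|$ as large as possible. By cancellation these inclusions are then equalities.
Thus
$$
N(b)gb=N(bgb)=bgN(b)\qquad(g\in M),
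$$
contrary to $(*)$.
\end{proof}

\begin{THM}
For a countable cancellative monoid $M$, the following are equivalent: $\ell^1(M)$ is
left-primitive; $\ell^1(M)$ is right-primitive; $\ell^1(M)$ is ultraprime; $M$
satisfies $(*)$.
\end{THM}

\begin{proof}
If $(*)$ holds, Lemma~\ref{lem unique} gives (\ref{eq ultra}) with $\kappa=1$, as in
the proof of Theorem~\ref{thm A}. If $\ell^1(M)$ is ultraprime, it is primitive on
both sides by Theorem~\ref{thm ultra}.

Suppose that $\ell^1(M)$ has a faithful irreducible left module $X$, and that $b$ and
$N$ violate $(*)$. Let $c\in\ell^1(M)$ be the sum of the elements of $N$. Then
$chb=bhc$ for all $h\in M$, and hence for all $h\in\ell^1(M)$. Choose $\xi\in X$ with
$b\xi\ne0$. If $b\xi$ and $c\xi$ were linearly independent, the density theorem for
complex Banach algebras (see \cite{BD2}) would give $h$ with $hb\xi=0$ and
$hc\xi=\xi$. This would give $b\xi=bhc\xi=chb\xi=0$. So $c\xi=\lambda b\xi$ for some
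$\lambda\in\C$. Now $(c-\lambda b)hb\xi=0$ for all $h$, and the vectors $hb\xi$ fill
$X$. Hence $c=\lambda b$, which is impossible since $N$ is non-empty and $b\notin N$.
The argument for right modules is symmetric.
\end{proof}

\end{document}
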